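\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cb}{\mathcal B}
\newcommand{\co}{\mathcal O}
\newcommand{\cx}{\mathcal X}
\newcommand{\cn}{\mathcal N}
\newcommand{\Cb}[1]{\mathcal C^{#1,\mathbf b}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\hd}{\hat\delta}
\newcommand{\bx}{\mathbf x}
\newcommand{\bt}{\mathbf 2}
\newcommand{\norm}[1]{\lVert #1\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large\textbf{A midpoint argument for rough parabolic equations}}
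\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent{\bf Abstract:} We give a short proof of Deya's results on
the equation $dy_t=Ay_t\,dt+\sum_{i=1}^m f_i(y_t)\,dx^i_t$ in $L^p(\co)$,
where $A$ is elliptic, the $f_i$ act by composition and $x$ is a $2$-rough
path. Global existence, uniqueness, the convergence rate of the associated
scheme and the local Lipschitz continuity of the solution all follow from one
linear estimate. This estimate is proved by cutting a time interval in two and
measuring the resulting identity in two norms.}

\section{Introduction}

Among the approaches to the rough differential equations of Lyons
\cite{Lyons}, that of Davie \cite{Davie} needs the least preparation. A
solution is a path whose increments agree with a second-order Taylor
expansion up to a small remainder, and this remainder is estimated by
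splitting each time interval near its midpoint. The subject of this paper is
the parabolic equation
\begin{equation}\label{eq}
y_0=\psi\in L^p(\co)\quad,\quad
dy_t=Ay_t\,dt+\sum_{i=1}^m f_i(y_t)\,dx^i_t ,
\end{equation}
where $A$ is an elliptic operator on a bounded domain $\co\subset\R^n$, the
functions $f_i:\R\to\R$ act by composition, and $x$ is a $\ga$-H\"older rough
path with $\ga>1/3$.

\smallskip

Local solutions to equations of this type were constructed in \cite{GT,DGT}.
Deya \cite{Deya} then proved global existence, uniqueness, continuity and a
rate of convergence for a Davie-type scheme. To handle the singular smoothing
estimates of the semigroup, he replaced the midpoint argument by an algorithm
that removes the points of a partition in a prescribed order. Later works
\cite{GH,GHN,HN,ALT} go through a sewing lemma adapted to the semigroup, a
space of controlled paths and a fixed point. Their hypotheses differ from
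those of \cite{Deya}. For instance, the global theorem of \cite{HN} asks for
three bounded Fr\'echet derivatives on a scale of spaces, and \cite{ALT}
concerns linear coefficients.

\smallskip

We reprove the three main theorems of \cite{Deya} without the algorithm, and
without sewing lemma, controlled paths or fixed point. The simplification
comes from three observations.
\begin{itemize}
\item[(i)] \emph{The midpoint argument suffices.} Let $S$ be the semigroup
and $J$ the remainder of the expansion. For $s<u<t$, the quantity $J_{ts}$
equals $J_{tu}+S_{t-u}J_{us}$ up to an explicit error. In $L^p$, this gives
the usual recursion between two consecutive time scales. In a Sobolev norm,
the term $S_{t-u}J_{us}$ has already been smoothed, so it is controlled by the
$L^p$ bound. Only $J_{tu}$ has to be split again, and what is left is a
geometric series.
\item[(ii)] \emph{One estimate is enough.} The scheme, a solution, and the
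difference of any two of them satisfy the same linear inequalities.
Proposition \ref{prop:lin} solves these inequalities once, on the whole time
interval.
\item[(iii)] \emph{The Taylor expansions do not involve the semigroup.} We
convolve the whole of Davie's increment at once, instead of carrying three
operator-valued paths. The expansions then concern functions of real
variables only.
\end{itemize}
As by-products, the convergence rate is obtained at its endpoint, and one of
the composition estimates assumed in \cite{Deya} is no longer needed. If that
estimate is kept, the rate improves further (Remark \ref{rk:rate}).

\smallskip

Several ingredients are borrowed. The notion of solution and the scheme are
those of \cite{Davie,Deya}, and the convolution is defined by integration by
parts as in \cite{DGT,Deya}. The idea that linear growth of the nonlinearity
in $\mathrm{Dom}((-A)^{1/2})$ yields global bounds is Deya's. Recursions on
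the length of the interval are classical in one norm; see
\cite{Davie,FP,BL}. The exchange of time regularity for space regularity goes
back to the sewing lemma of \cite{GT}; in \cite[Section 2]{GH} it is obtained
from weighted sums over partitions. Finally, absorbing a small term and then
iterating is the standard way to prove Gronwall-type bounds for rough
equations, as in \cite{DGHT}.

\smallskip

Section \ref{sec:int} describes the setting and states the results. Existence
is proved in Section \ref{sec:exi}, uniqueness in Section \ref{sec:uni} and
continuity in Section \ref{sec:cont}.

\smallskip

We work on $[0,1]$; other intervals follow by rescaling time. Repeated
indices are summed. We write $\Cb{k}$ for the bounded functions on $\R$ that
have $k$ bounded derivatives. (The function itself is taken to be bounded in
the proofs of \cite{Deya}, and the convention is spelled out in
\cite{Deya2}.) A \emph{dyadic length} is one of the numbers
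$1,\frac12,\frac14,\dots$

\section{Interpretation of the equation}\label{sec:int}

\subsection{Assumptions}

Let $1<p<\infty$, and let $\norm{\cdot}$ be the norm of $\cb:=L^p(\co)$. We
fix $\ga\in(1/3,1/2)$ and $\ga'\in(1-\ga,\ga+1/2)$, and set
\[
\rho:=\min(2\ga,\ga')\quad,\quad \mu:=\ga+\rho\quad,\quad
\ep:=\ga+\tfrac12-\ga'.
\]
Thus $\frac12<\rho\le\ga'<1<\mu$ and $0<\ep\le\mu-\ga'$.

\medskip

\noindent\textbf{Assumption (A1):} $A$ generates an analytic semigroup $S$ of
contractions on $\cb$. We write $S_{ts}:=S_{t-s}$ and
$\cb_\al:=\mathrm{Dom}((-A)^\al)$, with the norm
$\norm{\vp}_\al:=\norm{(\mathrm{Id}-A)^\al\vp}$, which is equivalent to the
graph norm. Every $\theta\in\Cb1$ maps $\cb_{1/2}$ into itself, with
\begin{equation}\label{nem}
\norm{\theta(\vp)}_{1/2}\le c_\theta\{1+\norm{\vp}_{1/2}\}.
\end{equation}

\noindent\textbf{Assumption (A2):} For $2\al p>n$, the space $\cb_\al$ is a
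Banach algebra and embeds continuously in $\mathcal C(\overline\co)$.

\medskip

\noindent\textbf{Assumption (C):} The inclusion $\cb_{\ga'}\subset\cb$ is
compact.

\medskip

\noindent\textbf{Assumption (X)$_\ga$:} $\bx=(x,\bx^\bt)$ takes values in
$\R^m\times\R^{m\times m}$ and, with $\delta x_{ts}:=x_t-x_s$,
\begin{equation}\label{chen}
\bx^{\bt,ij}_{ts}-\bx^{\bt,ij}_{us}
=\bx^{\bt,ij}_{tu}+\delta x^i_{tu}\,\delta x^j_{us}\qquad(s\le u\le t),
\end{equation}
\[
\norm{\bx}_\ga:=\sup_{s<t}\frac{|\delta x_{ts}|}{(t-s)^\ga}
+\sup_{s<t}\frac{|\bx^\bt_{ts}|}{(t-s)^{2\ga}}<\infty .
\]

\noindent\textbf{Assumption (F)$_k$:} $f_1,\dots,f_m\in\Cb k$. We set
$F_{ij}:=f_i'f_j$, so that $F_{ij}\in\Cb{k-1}$.

\begin{remark}\label{rk:compact}
For the usual elliptic operators on a bounded domain, (C) is Rellich's
theorem. It is not listed among the assumptions of \cite{Deya}, but the
existence proof there relies on it when Ascoli's theorem is applied to
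$\cb$-valued paths. We use it at the same step and nowhere else, and we make
no claim about existence under (F)$_2$ for operators without this property.

When $p>n$, (C) follows from (A2). Indeed, a bounded sequence in the reflexive
space $\cb_{\ga'}\subset\mathcal C(\overline\co)$ has a weakly convergent
subsequence. This subsequence converges pointwise and boundedly, hence in
$\cb$.
\end{remark}

We need the following standard facts \cite[Section 2.6]{Pazy}. The spaces
$\cb_\al$ decrease with $\al$, the operator $S_t$ is a contraction on each of
them, and for $0<t\le1$ and $0\le\al\le\be\le1$,
\begin{align}
\norm{S_t\vp}_\be+t\norm{AS_t\vp}_\be&\le c\,t^{\al-\be}\norm{\vp}_\al,
\label{sg1}\\
\norm{S_t\vp-\vp}+t\norm{AS_t\vp}&\le c\,t^{\al}\norm{\vp}_\al.\label{sg2}
\end{align}
Each $\cb_\al$ is isometric to $L^p$, hence reflexive, so its closed balls are
closed in $\cb$.

Constants may always depend on $A,\co,p,f,\ga,\ga'$. Those denoted by $C$ may
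also depend on a number $R$ or $L$ specified in the context.

\subsection{H\"older paths and convolution}

For a $\cb$-valued path $g$, set $\delta g_{ts}:=g_t-g_s$ and
$\hd g_{ts}:=g_t-S_{ts}g_s$. We denote by $[g]_{\al;s,t}$ the $\ga$-H\"older
seminorm of $g$ on $[s,t]$ with values in $\cb_\al$. The index $\al$ is
dropped for real-valued paths. For a $\ga$-H\"older path $g$, we define
\[
\cx_{ts}(g):=S_{ts}\,\delta g_{ts}-\int_s^tAS_{tr}\,\delta g_{tr}\,dr .
\]
This expression is linear in $g$. It equals $\int_s^tS_{tr}\,dg_r$ when $g$ is
smooth.

\begin{lemma}\label{lem:conv}
For $s<u<t$, and for $0\le\al\le\be\le1$ with $\be-\al<\ga$,
\begin{align}
\cx_{ts}(g)&=\cx_{tu}(g)+S_{tu}\cx_{us}(g),\label{add}\\
\norm{\cx_{ts}(g)}_\be&\le c\,(t-s)^{\ga+\al-\be}\,[g]_{\al;s,t},\label{X1}\\
\norm{\cx_{ts}(g)-\delta g_{ts}}&\le c\,(t-s)^{\ga+1/2}\,[g]_{1/2;s,t}.
\label{X2}
\end{align}
\end{lemma}

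\begin{proof}
Insert $\norm{\delta g_{tr}}_\al\le[g]_{\al;s,t}(t-r)^\ga$ into the definition
of $\cx$. Then \eqref{sg1} gives \eqref{X1}, and \eqref{sg2} with $\al=1/2$
gives \eqref{X2}. The difference between the two sides of \eqref{add} is
$\big(S_{ts}-S_{tu}-\int_s^uAS_{tr}\,dr\big)\delta g_{tu}$, which is zero.
\end{proof}

We shall use \eqref{X1} with $(\al,\be)=(0,0)$, where the exponent is $\ga$,
and with $(\al,\be)=(1/2,\ga')$, where it is $\ep$. Note also that if
$\norm{\bx}_\ga,\norm{\tilde\bx}_\ga\le R$, then \eqref{chen} yields
\begin{equation}\label{area}
[\bx^{\bt,ij}_{\cdot s}]_{s,t}\le C(t-s)^\ga\quad,\quad
[\bx^{\bt,ij}_{\cdot s}-\tilde\bx^{\bt,ij}_{\cdot s}]_{s,t}
\le C(t-s)^\ga\norm{\bx-\tilde\bx}_\ga .
\end{equation}

\subsection{Notion of solution}

Let $\T\subset[0,1]$. We call \emph{pair} a path $z:\T\to\cb$ together with a
family $g=(g^s)_{s\in\T}$ of $\ga$-H\"older paths $g^s:[s,1]\to\cb$ such that
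$g^s_s=0$. A pair has two remainders, both linear in $(z,g)$:
\[
J_{ts}:=\hd z_{ts}-\cx_{ts}(g^s)\quad,\quad K_{ts}:=\delta z_{ts}-g^s_t .
\]
With a path $y:\T\to\cb$ we associate the pair $(y,\Xi(y))$ given by Davie's
increment
\[
\Xi(y)^s_t:=f_i(y_s)\,\delta x^i_{ts}+F_{ij}(y_s)\,\bx^{\bt,ij}_{ts},
\]
and we denote its remainders by $J^y$ and $K^y$. By \eqref{chen},
\[
J^y_{ts}=\hd y_{ts}-X^{x,i}_{ts}f_i(y_s)-X^{xx,ij}_{ts}F_{ij}(y_s),
\]
where
\begin{align*}
X^{x,i}_{ts}&=S_{ts}\,\delta x^i_{ts}-\int_s^tAS_{tr}\,\delta x^i_{tr}\,dr,\\
X^{xx,ij}_{ts}&=S_{ts}\,\bx^{\bt,ij}_{ts}-\int_s^tAS_{tr}
\big[\bx^{\bt,ij}_{tr}+\delta x^i_{tr}\,\delta x^j_{rs}\big]dr
\end{align*}
are the operators of \cite{Deya}. The definition and the scheme below are
therefore exactly the ones used there.

\begin{definition}\label{def:sol}
A solution of \eqref{eq} is a path $y:[0,1]\to\cb_{\ga'}$ with $y_0=\psi$ such
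that, for some $\mu_0>1$, $\ep_0>0$, $c_y<\infty$ and all $s<t$,
\[
\norm{J^y_{ts}}\le c_y(t-s)^{\mu_0}\quad,\quad
\norm{J^y_{ts}}_{\ga'}\le c_y(t-s)^{\ep_0}.
\]
\end{definition}

For a dyadic length $h$, let $\Pi_h:=\{0,h,2h,\dots,1\}$. The \emph{scheme}
$y^h:\Pi_h\to\cb$ is defined by $y^h_0=\psi$ and $J^{y^h}_{s+h,s}=0$, that is,
\[
y^h_{s+h}=S_hy^h_s+X^{x,i}_{s+h,s}f_i(y^h_s)+X^{xx,ij}_{s+h,s}F_{ij}(y^h_s).
\]

\subsection{Main results}

The next three statements correspond to Theorems 2.10--2.12 of \cite{Deya}.
Set
\[
\cn[y]:=\sup_t\norm{y_t}_{\ga'}+\sup_{s<t}\frac{\norm{\hd y_{ts}}}{(t-s)^\ga}.
\]

\begin{theorem}\label{thm:exi}
Assume (A1), (C), (X)$_\ga$ and (F)$_2$. For every $\psi\in\cb_{\ga'}$,
Equation \eqref{eq} has a solution on $[0,1]$. If $\norm{\bx}_\ga\le R$, every
solution satisfies $\cn[y]\le C(R)\{1+\norm{\psi}_{\ga'}\}$.
\end{theorem}

\begin{theorem}\label{thm:uni}
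Assume $p>n$, (A1), (A2), (X)$_\ga$ and (F)$_3$. For every
$\psi\in\cb_{\ga'}$, Equation \eqref{eq} has exactly one solution $y$. If
$\norm{\bx}_\ga,\norm{\psi}_{\ga'}\le R$, then for every dyadic length $h$,
\[
\max_{t\in\Pi_h}\norm{y_t-y^h_t}_{\ga'}\le C(R)\,h^{\be_*},
\]
where $\be_*:=\min(\mu-1,\ep)=\min(3\ga-1,\ \ga+\ga'-1,\ \ga+\frac12-\ga')$.
\end{theorem}

\begin{theorem}\label{thm:cont}
In the setting of Theorem \ref{thm:uni}, let $y$ and $\tilde y$ be the
solutions with data $(\psi,\bx)$ and $(\tilde\psi,\tilde\bx)$. If
$\norm{\bx}_\ga,\norm{\tilde\bx}_\ga,\norm{\psi}_{\ga'},
\norm{\tilde\psi}_{\ga'}\le R$, then
\[
\cn[y-\tilde y]\le C(R)\big\{\norm{\psi-\tilde\psi}_{\ga'}
+\norm{\bx-\tilde\bx}_\ga\big\}.
\]
\end{theorem}

In each statement, the best constant $C(R)$ is nondecreasing in $R$.

\section{Existence of a solution}\label{sec:exi}

\subsection{A linear estimate}

The following result involves neither $f$ nor $\bx$.

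\begin{proposition}\label{prop:lin}
Let $h$ be a dyadic length, let $\T$ be $\Pi_h$ or $[0,1]$, and let $(z,g)$ be
a pair on $\T$ with $z$ bounded in $\cb_{\ga'}$. Given $L,d,\eta\ge0$, set
$N_s:=d+\norm{z_s}_{\ga'}$ and suppose that, for times in $\T$,
\begin{align}
&[g^s]_{1/2;s,1}\le LN_s,\tag{H1}\\
&[g^u-g^s]_{0;u,t}\le L\big\{\norm{K_{us}}+N_s(t-s)^\rho\big\}
&&\text{if }s<u<t,\tag{H2}\\
&\norm{J_{ts}}\le\eta h\ \text{ and }\ \norm{J_{ts}}_{\ga'}\le\eta
&&\text{if }0<t-s\le h.\tag{H3}
\end{align}
Put $E:=d+\eta+\norm{z_0}_{\ga'}$. There is a constant $C=C(L)$ such that
$\sup_tN_t\le CE$ and, whenever $t-s\ge h$,
\begin{gather}
\norm{J_{ts}}\le C\{\eta(t-s)+E(t-s)^\mu\}\quad,\quad
\norm{J_{ts}}_{\ga'}\le C\{\eta+E(t-s)^\ep\},\label{res1}\\
\norm{K_{ts}}\le CE(t-s)^{\ga'}\quad,\quad
\norm{\hd z_{ts}}\le CE(t-s)^\ga.\label{res2}
\end{gather}
\end{proposition}

\begin{proof}
We have
$K_{ts}=J_{ts}+(S_{ts}-\mathrm{Id})z_s+(\cx_{ts}(g^s)-\delta g^s_{ts})$ and
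$\ga'<\ga+1/2$. So \eqref{sg2}, \eqref{X2} and (H1) give
\begin{equation}\label{KJ}
\norm{K_{ts}}\le\norm{J_{ts}}+CN_s(t-s)^{\ga'}.
\end{equation}
By \eqref{add}, we also have, for $s<u<t$,
\begin{equation}\label{split}
J_{ts}=J_{tu}+S_{tu}J_{us}+\cx_{tu}(g^u-g^s).
\end{equation}

Fix $\tau\in\T$, consider only times in $\T\cap[0,\tau]$, and set
\[
M_\tau:=\sup_{s}N_s\quad,\quad
\omega(\ell):=\sup_{0\le t-s\le\ell}\norm{J_{ts}}\quad,\quad
\sigma(\ell):=\sup_{0\le t-s\le\ell}\norm{J_{ts}}_{\ga'}.
\]
Here $\ell$ runs through the dyadic lengths $\ell\ge h$. When
$\ell<t-s\le2\ell$, we apply \eqref{split} with $u:=t-\ell$. This point
belongs to $\T$, and $u-s\le\ell$.

\smallskip

\noindent\emph{Step 1: the norm of $\cb$.} By \eqref{X1}, (H2) and \eqref{KJ},
the last term of \eqref{split} has norm at most
$C\ell^\ga\{\omega(\ell)+M_\tau\ell^\rho\}$. Since $S_{tu}$ is a contraction,
\[
\frac{\omega(2\ell)}{2\ell}\le(1+C\ell^\ga)\,\frac{\omega(\ell)}{\ell}
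+CM_\tau\ell^{\mu-1}.
\]
The product of the factors $1+C\ell^\ga$ over all dyadic lengths is finite,
$\mu>1$, and $\omega(h)/h\le\eta$. Iterating from $h$ therefore gives
\begin{equation}\label{omega}
\omega(\ell)\le C\{\eta\ell+M_\tau\ell^\mu\}.
\end{equation}

\noindent\emph{Step 2: the norm of $\cb_{\ga'}$.} Estimate the second term of
\eqref{split} with \eqref{sg1}, and the third with \eqref{X1} and (H1). This
gives
\begin{equation}\label{rec}
\sigma(2\ell)\le\sigma(\ell)+c\,\ell^{-\ga'}\omega(\ell)+CM_\tau\ell^\ep .
\end{equation}
By \eqref{omega} and $\mu-\ga'\ge\ep$, the last two terms add up to at most
$C\{\eta\ell^{1-\ga'}+M_\tau\ell^\ep\}$. Both exponents are positive and
$\sigma(h)\le\eta$, so summing over the scales gives
\begin{equation}\label{sigma}
\sigma(\ell)\le C\{\eta+M_\tau\ell^\ep\}.
\end{equation}

\noindent\emph{Step 3: the bound on $M_1$.} From
$z_t=S_{ts}z_s+\cx_{ts}(g^s)+J_{ts}$, \eqref{X1} and (H1), we get
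\begin{equation}\label{step}
N_t\le N_s+CN_s(t-s)^\ep+\norm{J_{ts}}_{\ga'}.
\end{equation}
With \eqref{sigma}, this becomes $N_t\le N_s+C_1\{\eta+M_\tau\ell^\ep\}$ for
$0\le t-s\le\ell$ and $t\le\tau$, where $C_1$ depends only on $L$. Choose a
dyadic length $\ell_0=\ell_0(L)$ with $C_1\ell_0^\ep\le1/2$.

If $h\le\ell_0$, take $\ell=\ell_0$, let $s<1$ be a multiple of $\ell_0$, and
take $\tau=s+\ell_0$. Then $M_\tau\le M_s+C_1\eta+\frac12M_\tau$. Since
$M_\tau$ is finite,
\[
M_{s+\ell_0}\le2M_s+2C_1\eta .
\]
If $h>\ell_0$, then \eqref{step} and (H3) directly give
$M_{s+h}\le CM_s+\eta$ for $s\in\Pi_h\setminus\{1\}$. In either case, at most
$1/\ell_0$ iterations lead to $M_1\le CE$.

\smallskip

Now \eqref{res1} follows from \eqref{omega} and \eqref{sigma}, with $\tau=1$
and $t-s\le\ell<2(t-s)$. The bound on $K$ then follows from \eqref{KJ}, and
the bound on $\hd z_{ts}=\cx_{ts}(g^s)+J_{ts}$ from \eqref{X1} and (H1).
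\end{proof}

\subsection{Preliminary results on the nonlinearity}

In the rest of this section, we assume (A1), (X)$_\ga$ and (F)$_2$, with
$\norm{\bx}_\ga\le R$ and $\psi\in\cb_{\ga'}$. For $a,w\in\R$ and $v\in\R^m$,
write $b:=a+f_j(a)v^j+w$ and
\[
G_i(a,v,w):=f_i(b)-f_i(a)-F_{ij}(a)v^j\quad,\quad
H_{ij}(a,v,w):=F_{ij}(b)-F_{ij}(a).
\]
Removing $w$ from $b$ changes $f_i(b)$ by at most $c|w|$, and what remains of
$G_i$ is a second-order Taylor remainder. Since $F_{ij}$ is Lipschitz, we
obtain
\begin{equation}\label{GH}
|G|\le c\{|v|^2+|w|\}\quad,\quad |H|\le c\{|v|+|w|\}.
\end{equation}
Given a path $y$ and times $s<u$, we evaluate $G$ and $H$, pointwise on $\co$,
at
\begin{equation}\label{args}
a=y_s\quad,\quad v=\delta x_{us}\quad,\quad
w=K^y_{us}+F_{ij}(y_s)\,\bx^{\bt,ij}_{us}.
\end{equation}
Then $b=y_u$, and \eqref{chen} shows that for $r\ge u$,
\begin{equation}\label{germ}
\Xi(y)^u_r-\Xi(y)^s_r
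=-\Xi(y)^s_u+G_i\,\delta x^i_{ru}+H_{ij}\,\bx^{\bt,ij}_{ru}.
\end{equation}
The first term on the right does not depend on $r$.

\begin{lemma}\label{lem:one}
For any path $y:\T\to\cb_{\ga'}$, the pair $(y,\Xi(y))$ satisfies (H1) and
(H2) with $d=1$ and $L=L(R)$.
\end{lemma}

\begin{proof}
Since $f_i,F_{ij}\in\Cb1$, (H1) follows from \eqref{nem} and \eqref{area}. Let
$s<u<t$ and $\ell:=t-s$. As $\co$ is bounded, \eqref{GH} and \eqref{args} give
\begin{equation}\label{GHnorm}
\norm{G}+\ell^\ga\norm{H}\le C\{\norm{K^y_{us}}+\ell^{2\ga}\}.
\end{equation}
By \eqref{germ} and \eqref{area}, $[\Xi(y)^u-\Xi(y)^s]_{0;u,t}$ is at most $C$
times the left-hand side. Since $\rho\le2\ga$, this proves (H2).
\end{proof}

\begin{corollary}\label{cor:apriori}
Let $y$ be either the scheme $y^h$ on $\T=\Pi_h$, or a solution on
$\T=[0,1]$. Then, for all $s<t$ in $\T$,
\begin{multline*}
\sup_{r\in\T}\norm{y_r}_{\ga'}+\frac{\norm{\hd y_{ts}}}{(t-s)^\ga}
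+\frac{\norm{K^y_{ts}}}{(t-s)^{\ga'}}
+\frac{\norm{J^y_{ts}}}{(t-s)^\mu}
+\frac{\norm{J^y_{ts}}_{\ga'}}{(t-s)^\ep}\\
\le C(R)\{1+\norm{\psi}_{\ga'}\}.
\end{multline*}
\end{corollary}

\begin{proof}
By \eqref{X1} and (H1), the scheme stays in $\cb_{\ga'}$, and it satisfies
(H3) with $\eta=0$. So Proposition \ref{prop:lin} applies to it. A solution is
bounded in $\cb_{\ga'}$, because
$y_t=S_t\psi+\cx_{t0}(\Xi(y)^0)+J^y_{t0}$. It satisfies (H3) for every $h$,
with $\eta=c_y(h^{\mu_0-1}+h^{\ep_0})$. Apply Proposition \ref{prop:lin} and
let $h\to0$.
\end{proof}

In particular, \eqref{sg2} shows that these paths are $\ga$-H\"older in $\cb$,
with a constant independent of $h$.

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:exi}]
The bound on $\cn[y]$ is part of Corollary \ref{cor:apriori}. The piecewise
linear interpolations of the $y^h$ are equicontinuous in $\cb$. They take
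values in a fixed closed ball of $\cb_{\ga'}$, which is compact in $\cb$ by
(C). By Ascoli's theorem, they converge uniformly in $\cb$, along a sequence
$h\to0$, to a path $y$ with values in that ball and with $y_0=\psi$.

Given $s<t$, choose $s_h,t_h\in\Pi_h$ tending to $s,t$. Then
$y^h_{s_h}\to y_s$ and $y^h_{t_h}\to y_t$ in $\cb$. Write
\[
\cx_{ts}(g^s)=S_{t-s}\,g^s_t-\int_0^{t-s}AS_r\,(g^s_t-g^s_{t-r})\,dr .
\]
For $g=\Xi(y^h)$, the integrand is bounded by $Cr^{\ga-1}$. The functions
$f_i,F_{ij}$ are Lipschitz, and $\bx^\bt$ is continuous by \eqref{chen}.
Dominated convergence thus gives $J^{y^h}_{t_hs_h}\to J^y_{ts}$ in $\cb$.
Closed balls of $\cb_{\ga'}$ are closed in $\cb$, so both bounds on $J^{y^h}$
in Corollary \ref{cor:apriori} pass to the limit. Hence $y$ is a solution,
with $\mu_0=\mu$ and $\ep_0=\ep$.
\end{proof}

\section{Uniqueness of the solution}\label{sec:uni}

From now on, the hypotheses of Theorem \ref{thm:uni} are in force. We consider
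two sets of data $(\psi,\bx)$ and $(\tilde\psi,\tilde\bx)$, with all four
norms at most $R$. A tilde marks the objects built from the second set.

\begin{lemma}\label{lem:two}
Let $y$ be a solution with data $(\psi,\bx)$. Let $\tilde y$ be a solution
($\T=[0,1]$) or the scheme ($\T=\Pi_h$) with data $(\tilde\psi,\tilde\bx)$.
Then the pair
\[
(z,g):=\big(y-\tilde y,\ \Xi(y)-\tilde\Xi(\tilde y)\big)
\]
on $\T$, whose remainders are $J=J^y-\tilde J^{\tilde y}$ and
$K=K^y-\tilde K^{\tilde y}$, satisfies (H1) and (H2) with
$d=\norm{\bx-\tilde\bx}_\ga$ and $L=L(R)$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:apriori}, $y$ and $\tilde y$ are bounded by $C$ in
$\cb_{\ga'}$. Let $\theta$ be one of the $f_i$ or $F_{ij}$. Then
$\theta'\in\Cb1$ and
\[
\theta(y_s)-\theta(\tilde y_s)=z_s\int_0^1\theta'(\tilde y_s+rz_s)\,dr .
\]
By \eqref{nem}, the integrand lies in a fixed ball of $\cb_{1/2}$. So does the
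integral, since this ball is convex and closed in $\cb$. As $p>n$, the space
$\cb_{1/2}$ is an algebra, and therefore
$\norm{\theta(y_s)-\theta(\tilde y_s)}_{1/2}\le C\norm{z_s}_{\ga'}$. Together
with $\norm{\theta(y_s)}_{1/2}\le C$ and \eqref{area}, this proves (H1).

For (H2), we differentiate $G$ and $H$:
\begin{align*}
\partial_aG_i&=\big[f_i'(b)-f_i'(a)-f_i''(a)f_j(a)v^j\big]
+\big[f_i'(b)-f_i'(a)\big]f_j'(a)v^j,\\
\partial_{v^j}G_i&=\big[f_i'(b)-f_i'(a)\big]f_j(a),\\
\partial_aH_{ij}&=F_{ij}'(b)-F_{ij}'(a)+F_{ij}'(b)f_q'(a)v^q .
\end{align*}
For $|v|\le R$, the argument that gave \eqref{GH} now gives
\[
|\partial_aG|\le C\{|v|^2+|w|\}\quad,\quad
|\partial_vG|+|\partial_aH|\le C\{|v|+|w|\},
\]
while $\partial_wG$, $\partial_vH$ and $\partial_wH$ are bounded.

Let $s<u<t$ and $\ell:=t-s$. Take $(a,v,w)$ and
$(\tilde a,\tilde v,\tilde w)$ as in \eqref{args}, so that
$|v|,|\tilde v|\le R\ell^\ga$ and $|v-\tilde v|\le d\ell^\ga$. First replace
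$\tilde w$ by $w$, and then move from $(\tilde a,\tilde v)$ to $(a,v)$ along a
segment. The mean value theorem gives, pointwise on $\co$,
\[
|G-\tilde G|+\ell^\ga|H-\tilde H|
\le C|w-\tilde w|+C\{\ell^{2\ga}+|w|\}\{|z_s|+d\}.
\]
Here $\sup_\co|z_s|+d\le CN_s$ by (A2), and $\norm{w}\le C\ell^\rho$ by
Corollary \ref{cor:apriori}. Moreover,
$\norm{w-\tilde w}\le\norm{K_{us}}+CN_s\ell^{2\ga}$ by \eqref{args}. Hence
\[
\norm{G-\tilde G}+\ell^\ga\norm{H-\tilde H}
\le C\{\norm{K_{us}}+N_s\ell^\rho\}.
\]
Finally, subtract the two versions of \eqref{germ} and use \eqref{area}:
\[
[g^u-g^s]_{0;u,t}\le C\big\{\norm{G-\tilde G}+\ell^\ga\norm{H-\tilde H}\big\}
+Cd\,\big\{\norm{G}+\ell^\ga\norm{H}\big\}.
\]
By \eqref{GHnorm} and Corollary \ref{cor:apriori}, the last term is at most
$Cd\ell^\rho$. This proves (H2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uni}]
A solution exists by Theorem \ref{thm:exi} and Remark \ref{rk:compact}. Let
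$y$ be any solution, and apply Lemma \ref{lem:two} to $\tilde y=y^h$ with the
same data. Then $d=0$ and $z_0=0$. On consecutive points of $\Pi_h$ we have
$J=J^y$, so Corollary \ref{cor:apriori} gives (H3) with $\eta=Ch^{\be_*}$.
Proposition \ref{prop:lin} yields
\[
\max_{t\in\Pi_h}\norm{y_t-y^h_t}_{\ga'}\le Ch^{\be_*}.
\]
This determines $y$ at every dyadic time, and hence everywhere, since $y$ is
continuous in $\cb$.
\end{proof}

\begin{remark}\label{rk:rate}
Assumption (A1) of \cite{Deya} also contains, for $p>n$, the bound
$\norm{\theta(\vp)}_{\ga'}\le c_\theta\{1+\norm{\vp}_{\ga'}^2\}$ for
$\theta\in\Cb2$. We have not used it. If it holds, then
$[\Xi(y)^s]_{\ga';s,1}\le C$ for the solution $y$, and \eqref{X1} with
$\al=\be=\ga'$ lets us replace $\ell^\ep$ by $\ell^\ga$ in \eqref{rec}. Thus
$\sigma(2\ell)\le\sigma(\ell)+C\{\ell^{\mu-\ga'}+\ell^\ga\}$ for all dyadic
lengths $\ell$, and $\sigma(\ell)\to0$ as $\ell\to0$. Both exponents exceed
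$\mu-1$, so $\norm{J^y_{s+h,s}}_{\ga'}\le Ch^{\mu-1}$. The proof above then
gives the rate $\min(3\ga-1,\ga+\ga'-1)$, without the third restriction in
$\be_*$.
\end{remark}

\section{Continuity of the solution}\label{sec:cont}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Apply Lemma \ref{lem:two} to the two solutions, on $\T=[0,1]$. By Corollary
\ref{cor:apriori}, the remainder $J=J^y-\tilde J^{\tilde y}$ satisfies (H3)
for every dyadic length $h$, with $\eta=Ch^{\be_*}$. Proposition
\ref{prop:lin} gives, for $t-s\ge h$,
\[
\sup_r\norm{y_r-\tilde y_r}_{\ga'}
+\frac{\norm{\hd(y-\tilde y)_{ts}}}{(t-s)^\ga}
\le C\big\{\norm{\psi-\tilde\psi}_{\ga'}+\norm{\bx-\tilde\bx}_\ga
+h^{\be_*}\big\}.
\]
Letting $h\to0$ completes the proof.
\end{proof}

\end{document}
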